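\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={(\roman*)},font=\upshape}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\case}[1]{\medskip\noindent\textbf{Case (#1)}:}

\title[The diameter of the soluble graph]{The diameter of the soluble graph of an\\alternating or Lie type simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}
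\subjclass[2020]{Primary: 20D06; Secondary: 20D60, 05C25}
\keywords{simple groups; soluble graph; diameter; graphs defined on groups}

\begin{document}

\begin{abstract}
The \emph{soluble graph} of a non-abelian finite simple group $G$ has vertex set $G \setminus \{1\}$, with two elements joined when they generate a soluble subgroup. Burness, Lucchini and Nemmi proved that its diameter is at most $5$, and that it is at least $4$ for infinitely many $G$ if there are infinitely many Sophie Germain primes. We determine the diameter of this graph for every alternating group, and deduce unconditionally that it equals $4$ infinitely often. We also reduce the upper bound to $4$ for the groups of Lie type outside four families, and show that this bound is attained by $\PSL(n,q)$ for all $q$ and all non-Fermat primes $n \ge 11$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

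Let $G$ be a finite insoluble group with soluble radical $R(G)$. By a theorem of Guralnick, Kunyavski\u{\i}, Plotkin and Shalev \cite{gkps}, an element lies in $R(G)$ precisely when it generates a soluble subgroup together with each element of $G$. The \emph{soluble graph} of $G$ therefore takes $G \setminus R(G)$ as its vertex set, and distinct vertices $x$ and $y$ are adjacent if $\langle x,y \rangle$ is soluble. We write $\delta(G)$ for its diameter.

This graph was studied in \cite{bnn}, and was shown in \cite{almm} to be connected, with $\delta(G) \le 11$. The strongest bounds known to us are due to Burness, Lucchini and Nemmi \cite{bln}. They proved that $\delta(G) \le 5$, and that $\delta(G) \le 3$ unless $G/R(G)$ is almost simple. They also gave a finite list of simple groups with $\delta(G) \ge 4$, and left open the existence of infinitely many such groups. Their candidates were alternating groups. For $n \ge 7$, they showed that $\delta(A_n) = 3$ unless $n \in \{p,p+1\}$ for a prime $p \equiv 3 \pmod 4$, and that $\delta(A_p) \in \{4,5\}$ if $(p-1)/2$ is a prime greater than $3$ \cite[Theorems 2 \& 4]{bln}. The latter result yields an infinite family only if there are infinitely many Sophie Germain primes.

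Our main theorem completes the determination of $\delta(A_n)$. In particular, it settles the above problem, without any unproved hypothesis on primes.

\begin{thm}
\label{thm:alt}
Let $n \ge 5$. Then $\delta(A_n) = 4$ if and only if $n \ge 11$, $n$ is not a power of $2$, and one of $n$ and $n-1$ is a prime congruent to $3$ modulo $4$. In all other cases $\delta(A_n) = 3$, except that $\delta(A_5) = 2$.
\end{thm}

Our methods also apply to groups of Lie type, among which we do not count the Tits group.

\begin{thm}
\label{thm:lie}
Let $G$ be a finite simple group of Lie type in characteristic $p$, other than $\mathrm{PSU}(n,q)$ with $n \ge 3$, $\POm^-(2n,3)$ with $n$ odd, $E_6(q)$ and ${}^2E_6(q)$.
\begin{enumerate}
\item $\delta(G) \le 4$.
\item If $p = 2$, then $\delta(G) \le 3$, unless $G$ is $\PSL(n,q)$ or $\POm^-(2n,q)$ with $n$ odd.
\item If $G = \PSL(n,q)$, where $n \ge 11$ is a prime but not a Fermat prime, then $\delta(G) = 4$.
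\end{enumerate}
\end{thm}

\begin{rem}
\label{rem:open}
Some cases of the upper bounds in Theorem~\ref{thm:lie} appear in \cite{bln}, including those where every element of $G$ is real. On the other hand, \cite[Theorem 2]{bln} gives only $4 \le \delta(G) \le 5$ for $\PSL(7,2)$ and for eleven alternating groups of degree between $19$ and $60$. All of these groups are now seen to have diameter $4$. We have not decided whether $\delta(G) \le 4$ holds in the four families excluded from Theorem~\ref{thm:lie}, and we do not consider the sporadic groups.
\end{rem}

For the upper bounds, we follow the strategy used by Freedman \cite[\S2.2 \& \S5]{freedman} for the non-commuting, non-generating graph. As any two involutions generate a dihedral group, elements with suitable overgroups of even order are close to one another. The few remaining elements lie in subgroups of odd order, such as normalisers of Singer cycles. From such an element, one steps to an element of the normaliser that fixes a point, and then looks for a common neighbour of two of these. This use of involutions goes back to Brauer and Fowler \cite{bf}, and it also underlies \cite{almm,bln}. The new difficulty is that the common neighbour must generate a soluble subgroup with each element, not merely a proper one. In $A_p$, we overcome this by showing that slightly more than half of all double transpositions lie within distance $2$ of a given $p$-cycle.

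For the lower bounds, we use a first moment argument, in the spirit of the work of Liebeck and Shalev \cite{ls} on bases. This requires a count of the pairs of elements of prime order that generate soluble subgroups. Related probabilities in $S_n$ are estimated in \cite{eg,lucchini}, but we need an explicit and much smaller bound. We obtain it by covering soluble permutation groups with iterated wreath products, an idea familiar from work of Dixon \cite{dixon} and Pyber \cite{pyber}.

In \S\ref{sec:prelims}, we record the results that we need from \cite{bln}, together with two criteria for bounding distances. We prove Theorem~\ref{thm:alt} in \S\ref{sec:alt}, and Theorem~\ref{thm:lie} in \S\ref{sec:lie}.

\section{Preliminaries}
\label{sec:prelims}

From now on, $G$ is a non-abelian finite simple group, and $d(x,y)$ is the distance between vertices $x$ and $y$ of its soluble graph. We write $x \sim y$ if $x$ and $y$ are adjacent or equal. The only machine computations on which we rely are those used in the proof of the following theorem.

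\begin{thm}[{\cite[Theorems 2 \& 5, Remarks 2 \& 3]{bln}}]
\label{thm:known}\leavevmode
\begin{enumerate}
\item If $G \not\cong \mathrm{M}_{23}$, then each vertex has distance at most $2$ from some involution.
\item $\delta(A_5) = 2$, $\delta(A_7) = 3$, and $\delta(A_n) \ge 3$ for all $n \ge 6$.
\item $\delta(A_n) \ge 4$ for $n \in \{11,12,19,20,23,24,31,43,44,47,48,59,60\}$.
\end{enumerate}
\end{thm}

Call a vertex $x$ \emph{remote} if every soluble subgroup of $G$ containing $x$ has odd order.

\begin{lem}
\label{lem:invol}
Suppose that $G \not\cong \mathrm{M}_{23}$, and let $x$ and $y$ be vertices, with $x$ not remote. Then $d(x,y) \le 4$, and $d(x,y) \le 3$ if $y$ is also not remote.
\end{lem}

\begin{proof}
There is an involution $a$ with $x \sim a$. By Theorem~\ref{thm:known}(i), there is an involution $b$ with $d(b,y) \le 2$, and we may choose $b \sim y$ if $y$ is not remote. As $\langle a,b \rangle$ is dihedral, $a \sim b$.
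\end{proof}

Both of our lower bounds will be deduced from the next lemma.

\begin{lem}
\label{lem:lower}
Let $N$ be a soluble subgroup of $G$, let $1 < T \le N$, and let $\varnothing \ne \mathcal{X} \subseteq N$. Suppose that:
\begin{enumerate}
\item each soluble subgroup of $G$ that intersects $T$ nontrivially lies in $N$;
\item each subgroup of $N$ of prime order lies in $T$ or is generated by an element of $\mathcal{X}$; and
\item for some $g \in \mathrm{Aut}(G)$, the group $\langle a,b^g \rangle$ is insoluble for all $a,b \in \mathcal{X}$.
\end{enumerate}
Then $\delta(G) \ge 4$.
\end{lem}

\begin{proof}
We first show that $N \cap N^g = 1$. Otherwise, this intersection contains an element $c$ of prime order. By (ii) and (iii), $c \in T \cup T^g$. Applying (i), or its image under $g$, we obtain $N = N^g$, which contradicts (iii).

Now let $1 \ne x \in T$, and suppose that $d(x,x^g) \le 3$. Then $x \sim a \sim b \sim x^g$ for some vertices $a$ and $b$, and (i) gives $a \in N$ and $b \in N^g$. Let $a'$ and $b'$ be powers of $a$ and $b$ of prime order, so that $\langle a',b' \rangle$ is soluble. By (ii) and (iii), either $a' \in T$ or $b' \in T^g$. Hence (i) shows that $b'$ or $a'$, respectively, lies in $N \cap N^g$, a contradiction.
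\end{proof}

\section{Alternating groups}
\label{sec:alt}

Throughout this section, $G = A_n$ with $n \ge 5$, acting naturally on a set $\Omega$ of size $n$.

\subsection{The upper bound}

\begin{prop}
\label{prop:altupper}
The soluble graph of $A_n$ has diameter at most $4$.
\end{prop}

In view of Lemma~\ref{lem:invol}, we begin by locating the remote elements.

\begin{lem}
\label{lem:altremote}
Suppose that $x \in G$ is remote. Then $x$ is a $p$-cycle for a prime $p \equiv 3 \pmod 4$ with $n \in \{p,p+1\}$, and $n$ is not a power of $2$.
\end{lem}

\begin{proof}
Every Klein four-subgroup of $S_n$ meets $G$ nontrivially, and so no soluble subgroup of $S_n$ contains both $x$ and a four-group. Each nontrivial cycle of $x$ has odd length, and lies in a dihedral group with the same support. By considering the direct product of these dihedral groups, we see that $x$ has only one nontrivial cycle, of length $m$ say. Similarly, $n - m \le 1$, since otherwise we can include a transposition of two fixed points as a direct factor.

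If $m = ab$ with $a,b \ge 3$, then $x$ lies in a conjugate of $C_a \wr C_b \le D_{2a} \wr C_b$, and the latter group contains a four-group. Thus $m$ is a prime $p$. If $p \equiv 1 \pmod 4$, then $x$ lies in a subgroup $D_{2p}$ of $G$. Finally, if $n$ is a power of $2$, then $x$ lies in a conjugate of the soluble group $\AGL(1,n)$, which again contains a four-group.
\end{proof}

Let $p \ge 7$ be a prime with $p \equiv 3 \pmod 4$ and $n \in \{p,p+1\}$, and let $x \in G$ be a $p$-cycle. We identify the support of $x$ with $\F_p$ so that $x$ is the map $\omega \mapsto \omega+1$. Let $Q$ be the group of nonzero squares in $\F_p$, which has odd order and does not contain $-1$, and let $\mu$ generate $Q$. For $c \in \F_p$, define $y_c \in G$ by $\omega \mapsto c + \mu(\omega-c)$. Then $x \sim y_c$, as both lie in $\AGL(1,p)$. The nontrivial orbits of $\langle y_c \rangle$ are $c+Q$ and $c-Q$.

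\begin{lem}
\label{lem:half}
More than half of the double transpositions in $\mathrm{Sym}(\F_p)$ have distance at most $2$ from $x$.
\end{lem}

\begin{proof}
Let $c \in \F_p$ and $\lambda \in -Q$. The transpositions $(c+w,\,c+\lambda w)$ with $w \in Q$ are pairwise disjoint, and are permuted by $y_c$. Hence they generate an abelian group normalised by $y_c$. For each $2$-subset $\{u,v\}$ of $Q$, it follows that $x \sim y_c \sim t$, where
\[ t := (c+u,\,c+\lambda u)(c+v,\,c+\lambda v). \]

We claim that $t$ determines $c$, $\lambda$ and $\{u,v\}$. Write $t = (\alpha_1,\beta_1)(\alpha_2,\beta_2)$, with the points ordered so that $(\beta_1-\alpha_1)/(\beta_2-\alpha_2) \in Q$. The displayed expression for $t$ has this property, since $u/v \in Q$. As $-1 \notin Q$, the ordered pairs $(\alpha_i,\beta_i)$ are determined by $t$, up to interchanging them or reversing both. Thus the unique affine map of $\F_p$ sending each $\alpha_i$ to $\beta_i$ is either $\omega \mapsto c + \lambda(\omega-c)$ or its inverse. In each case, $c$ is its unique fixed point. The points of $c+Q$ moved by $t$ now determine $\{u,v\}$, and their images determine $\lambda$. This proves the claim.

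The number of double transpositions that we have constructed is therefore
\[ p \cdot \frac{p-1}{2} \cdot \binom{(p-1)/2}{2} = \frac{p(p-1)^2(p-3)}{16}. \]
This exceeds half of the total number, which is $p(p-1)(p-2)(p-3)/8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:altupper}]
By Lemmas~\ref{lem:invol} and~\ref{lem:altremote}, it suffices to show that $d(x,x') \le 4$ for $p$-cycles $x$ and $x'$, with $p$ as above.

\case{a} $x$ and $x'$ have the same support. By Lemma~\ref{lem:half}, some double transposition has distance at most $2$ from both $x$ and $x'$.

\case{b} $n = p+1$, and $x$ and $x'$ fix distinct points $\gamma$ and $\gamma'$, respectively. Taking $c = \gamma'$ in the above construction gives an element $y \sim x$ that fixes $\gamma$ and $\gamma'$, and has two cycles $A$ and $B$ of equal length on the remaining points. Similarly, we obtain $y' \sim x'$ fixing $\gamma$ and $\gamma'$, with cycles $A'$ and $B'$. We may assume that $A \cap A' \ne \varnothing$. Since $|B \cap B'| = |A \cap A'|$, we can choose $\alpha \in A \cap A'$ and $\beta \in B \cap B'$. Let $t := (\gamma,\gamma')(\alpha,\beta)$. The $\langle y \rangle$-conjugates of $(\alpha,\beta)$ are pairwise disjoint, and together with $(\gamma,\gamma')$ they generate an abelian group that contains $t$ and is normalised by $y$. Hence $y \sim t$. By symmetry, $x \sim y \sim t \sim y' \sim x'$.
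\end{proof}

\subsection{Pairs of permutations that generate soluble groups}

For an odd prime $r$, let $c_r := 2$ if $r = 3$ and $c_r := 4$ otherwise, and let $\lambda_r := 9c_r/8$. In this subsection, we prove the following estimate.

\begin{prop}
\label{prop:pairs}
Let $r$ and $s$ be odd primes. There are at most $\ee^4 (\lambda_r\lambda_s)^{n/2}\, n!$ pairs $(a,b) \in S_n \times S_n$ such that $a^r = b^s = 1$ and $\langle a,b \rangle$ is soluble.
\end{prop}

For a finite group $X$, let $i_r(X)$ be the number of solutions of $x^r = 1$ in $X$, and let $\mu_r(X) := i_r(X)^2/|X|$. For a prime power $k = \ell^f > 1$, with $\ell$ prime, let $L_k := \AGL(f,\ell) \le S_k$, and define
\[ \gamma_r(k) := \max\{|L_k|^{1-2/r},\ \mu_r(L_k)\}. \]
Finally, let $\theta_2 := 2/3$, and let $\theta_k := 1/2$ for $k \ge 3$.

\begin{lem}
\label{lem:affine}
For each prime power $k > 1$, we have $\gamma_r(k) \le \theta_k c_r^{k-1}$.
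\end{lem}

\begin{proof}
Note that $\gamma_r(k) \le |L_k| < k^{1+f}$. If $k \ge 11$ and $k \ne 16$, then $|L_k| \le 2^{k-2}$, and the result follows. Indeed, $|L_k| = k(k-1)$ for $k \in \{11,13,17\}$; $|L_k| < k^4 \le 2^{k-2}$ for $19 \le k \le 31$; and $k^{1+\log_2 k} \le 2^{k-2}$ for $k \ge 32$.

The remaining values of $k$ are listed in Table~\ref{table:affine}. To justify its last three columns, we note that $\GL(3,2)$ has $56$ elements of order $3$, each with four preimages of order $3$ in $L_8$, while $\GL(2,3)$ has $8$ elements of order $3$, and $\GL(4,2) \cong A_8$ has $1232$. The final row of the table gives the result for $r = 3$. For $r \ge 5$, we observe that $|L_k| \le \theta_k 4^{k-1}$ in each column.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.1}
\caption{Data for the small affine groups $L_k$.}
\label{table:affine}
\begin{tabular}{ccccccccc}
\hline
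$k$ & $2$ & $3$ & $4$ & $5$ & $7$ & $8$ & $9$ & $16$\\
\hline
$|L_k|$ & $2$ & $6$ & $24$ & $20$ & $42$ & $1344$ & $432$ & $322560$\\
$i_3(L_k) \le$ & $1$ & $3$ & $9$ & $1$ & $15$ & $225$ & $81$ & $19713$\\
$\gamma_3(k) \le$ & $4/3$ & $2$ & $4$ & $3$ & $6$ & $38$ & $16$ & $1205$\\
\hline
\end{tabular}
\end{table}

A \emph{tower} of degree $m$ is an iterated wreath product $L_{k_1} \wr \cdots \wr L_{k_t} \le S_m$, in its imprimitive action, where $(k_1,\ldots,k_t)$ is a sequence of prime powers greater than $1$ with product $m$. The only tower of degree $1$ is the trivial group. Let $\tau_r(m)$ be the sum of $\mu_r(W)$ over all towers $W$ of degree $m$, one for each sequence.

\begin{lem}
\label{lem:towers}
For all $m \ge 1$, we have $\tau_r(m) \le c_r^{m-1}$.
\end{lem}

\begin{proof}
We use induction on $m$, noting that $\tau_r(1) = 1$. A tower of degree $m > 1$ has the form $W = L_k \wr B$, where $B$ is a tower of degree $b := m/k$. Suppose that $h \in B$ satisfies $h^r = 1$ and has $j$ fixed points. Then the number of preimages $w \in W$ of $h$ with $w^r = 1$ is
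\[ |L_k|^{(r-1)(b-j)/r}\, i_r(L_k)^j \le \max\{|L_k|^{1-1/r},\, i_r(L_k)\}^b. \]
As $|W| = |L_k|^b|B|$, it follows that $\mu_r(W) \le \gamma_r(k)^b\mu_r(B)$. Lemma~\ref{lem:affine} and the inductive hypothesis now yield
\[ \tau_r(m) \le \sum_k \gamma_r(k)^{m/k}\,\tau_r(m/k) \le c_r^{m-1} \sum_k \theta_k^{m/k}, \]
where $k$ runs over the prime powers greater than $1$ that divide $m$.

It remains to show that the last sum is at most $1$. Its exponents $m/k$ are distinct positive integers, and so this is clear if $m$ is odd. If $m$ is even but not a power of $2$, then $m \ge 6$ and each exponent is at least $2$, and so the sum is at most $\frac12 + (\frac23)^3$. For $m = 2$, $4$ and $8$, it equals $\frac23$, $\frac{17}{18}$ and $\frac34+\frac{16}{81}$, respectively. For larger powers of $2$, it is at most $\frac12+\frac14+\frac18+(\frac23)^8$. Each of these numbers is less than $1$.
\end{proof}

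\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
A primitive soluble group of degree $k > 1$ is permutation isomorphic to a subgroup of $L_k$. By considering a minimal block of imprimitivity and using induction, we deduce that each transitive soluble subgroup of $S_m$ lies in a conjugate of a tower. Let $\mathcal{W}$ be the set of subgroups of $S_n$ obtained by partitioning $\Omega$, choosing a conjugate of a tower on each part, and forming the direct product. Then each soluble subgroup of $S_n$ lies in a member of $\mathcal{W}$.

A tower $W$ of degree $m$ has at most $m!/|W|$ conjugates in $S_m$, and $i_r$ is multiplicative on direct products. By the exponential formula, $\sum_{W \in \mathcal{W}} i_r(W)^2/n!$ is therefore at most the coefficient of $z^n$ in $\exp(\sum_{m \ge 1}\tau_r(m)z^m)$. This series has non-negative coefficients. Evaluating it at $z = 1/\lambda_r$ and applying Lemma~\ref{lem:towers}, we obtain
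\[ \frac{1}{n!}\sum_{W \in \mathcal{W}} i_r(W)^2 \le z^{-n}\exp\Big(\frac{z}{1-c_rz}\Big) = \lambda_r^n\, \ee^{8/c_r} \le \ee^4\lambda_r^n. \]
The number of pairs in the proposition is at most $\sum_{W \in \mathcal{W}} i_r(W)i_s(W)$, and so the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{The lower bound}

\begin{prop}
\label{prop:altlower}
Let $p \ge 67$ be a prime with $p \equiv 3 \pmod 4$, and suppose that $n \in \{p,p+1\}$ is not a power of $2$. Then $\delta(A_n) \ge 4$.
\end{prop}

\begin{proof}
We will apply Lemma~\ref{lem:lower}, with $T$ generated by a $p$-cycle, and $N := G \cap \AGL(1,p)$ the normaliser of $T$ in $G$, of order $p(p-1)/2$.

Let $K$ be a soluble subgroup of $G$ containing $T$. If $n = p+1$ and $K$ is transitive, then $K$ is $2$-transitive, and so the even number $n$ is a prime power, a contradiction. Thus $K$ acts as a soluble transitive group of degree $p$ on the support of $T$, and a theorem of Galois gives $K \le N$. This verifies condition (i) of the lemma.

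Let $\pi$ be the set of prime divisors of the odd number $(p-1)/2$. For each $r \in \pi$, the group $N$ has exactly $p$ subgroups of order $r$. Let $\mathcal{X}_r$ consist of one generator for each of them, so that $\mathcal{X} := \bigcup_{r \in \pi}\mathcal{X}_r$ satisfies condition (ii). Each element of $\mathcal{X}_r$ has $k := (p-1)/r$ cycles of length $r$, and so its centraliser in $S_n$ has order $z_r := r^k\,k!\,(n-p+1)!$.

Now choose $g \in S_n$ uniformly at random. For $a \in \mathcal{X}_r$ and $b \in \mathcal{X}_s$, the probability that $\langle a,b^g \rangle$ is soluble is the proportion of pairs in $a^{S_n} \times b^{S_n}$ that generate soluble groups. By Proposition~\ref{prop:pairs}, this is at most $\ee^4(\lambda_r\lambda_s)^{n/2}z_rz_s/n!$. Hence the probability that $g$ fails to satisfy condition (iii) is at most
\[ \Big(\sum_{r \in \pi}\varepsilon_r\Big)^2, \qquad \text{where } \varepsilon_r := \Big(\frac{\ee^4\, p^2\, z_r^2\, \lambda_r^n}{n!}\Big)^{1/2}. \]
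We will show that $\sum_{r \in \pi}\varepsilon_r < 1/5$. Replacing $n = p$ by $n = p+1$ multiplies $\varepsilon_r^2$ by $4\lambda_r/(p+1) < 1$, and so we may assume that $n = p$.

If $3 \in \pi$, then $p = 3k+1$ with $k \ge 22$, and
\[ \varepsilon_3^2 = u(k) := \frac{\ee^4\,(3k+1)^2\,9^k\,(k!)^2\,(9/4)^{3k+1}}{(3k+1)!}. \]
Here $u(22) < 0.004$, and $u(k+1)/u(k) < 24/(3k+2) < 1$ for $k \ge 22$. Thus $\varepsilon_3 < 1/10$.

Next, let $r \in \pi$ with $r \ge 5$. Then $z_r = (p-1)\prod_{j=1}^{k-1} rj$. Since $(rj)^r \le \prod_{i=0}^{r-1}(rj+i)$, we see that $z_r < p\,(p!)^{1/r} \le p\,(p!)^{1/5}$. As $|\pi| \le \log_2 p < \sqrt{p}$, it follows that
\[ \Big(\sum_{r \in \pi \setminus \{3\}}\varepsilon_r\Big)^2 < v(p) := \ee^4\,p^5\,(9/2)^p\,(p!)^{-3/5}. \]
Finally, $v(67) < 0.008$, and $v(m+1)/v(m) = \frac92(1+\frac1m)^5(m+1)^{-3/5} < 1$ for all integers $m \ge 67$. Hence this sum is also less than $1/10$, as required.
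\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
By Theorem~\ref{thm:known}(ii), we may assume that $n \notin \{5,7\}$, and that $\delta(A_n) \ge 3$. If $n$ does not satisfy the conditions in the theorem, then $A_n$ has no remote elements by Lemma~\ref{lem:altremote}, and so $\delta(A_n) = 3$ by Lemma~\ref{lem:invol}. Otherwise, $n$ either appears in Theorem~\ref{thm:known}(iii) or satisfies the hypotheses of Proposition~\ref{prop:altlower}. Thus $\delta(A_n) \ge 4$, and equality holds by Proposition~\ref{prop:altupper}.
\end{proof}

\section{Groups of Lie type}
\label{sec:lie}

In this section, $G$ is as in Theorem~\ref{thm:lie}, and $p$ denotes its characteristic. Since $\delta(A_6) = 3$ and ${}^2G_2(3)' \cong \PSL(2,8)$, we may assume that $G = H/Z(H)$, where $H$ is the group of fixed points of a Steinberg endomorphism $F$ of a simply connected simple algebraic group.

\subsection{The upper bounds}

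We first consider the elements of parabolic subgroups.

\begin{lem}
\label{lem:parabolic}
Let $x$ be a vertex that lies in a proper parabolic subgroup $P$ of $G$.
\begin{enumerate}
\item $x \sim u$ for each non-identity $u \in O_p(P)$. In particular, $x$ is not remote if $p = 2$.
\item There is a Borel subgroup $B$ of $G$ such that $d(x,b) \le 2$ for all non-identity $b \in B$.
\item If a vertex $y$ also lies in a proper parabolic subgroup, then $d(x,y) \le 4$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $O_p(P)$ is nontrivial and $O_p(P)\langle x \rangle$ is soluble, which gives (i). Any Borel subgroup $B \le P$ is soluble and contains $O_p(P)$, and (ii) follows.

If $p = 2$, then (iii) is a consequence of (i) and Lemma~\ref{lem:invol}. If $p$ is odd, then the Cartan subgroups of the simple group $G$ are nontrivial (their orders are given in \cite[\S8.6 \& \S14.1]{carter1}). By the Bruhat decomposition, any two Borel subgroups contain a common Cartan subgroup. Hence (iii) follows from (ii).
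\end{proof}

\begin{lem}
\label{lem:lieremote}
Suppose that $x \in G$ is remote and lies in no proper parabolic subgroup. Then there is an odd integer $n$ such that either:
\begin{enumerate}
\item $G = \PSL(n,q)$, and $x$ is the image of an element of a Singer subgroup of $\GL(n,q)$; or
\item $G = \POm^-(2n,q)$ with $n \ge 5$, and $x$ is the image of an element of a cyclic torus of order $q^n+1$ in $\mathrm{SO}^-(2n,q)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Borel--Tits Theorem \cite[Theorem 3.1.3]{gls3}, the normaliser of a nontrivial $p$-subgroup of $G$ lies in a proper parabolic subgroup. Thus $p \nmid |x|$, and $x$ is the image of an element of $\mathbf{T}^F$ for some $F$-stable maximal torus $\mathbf{T}$. Let $W$ be the Weyl group, let $\phi$ be the automorphism of $W$ induced by $F$, and let $w \in W\phi$ be the element that labels $\mathbf{T}$. Then $N_H(\mathbf{T})/\mathbf{T}^F \cong C_W(w)$ \cite[Proposition 3.3.6]{carter2}. As $Z(H) \le \mathbf{T}^F$, an involution in this quotient would yield a soluble subgroup of $G$ of even order containing $x$. Hence $|C_W(w)|$ is odd.

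In particular, $-1 \notin W$, and so $W$ has type $A_{n-1}$ with $n \ge 3$, type $D_n$ with $n \ge 5$ odd, or type $E_6$. By our assumptions, $G$ is $\PSL(n,q)$ or $\POm^\pm(2n,q)$, with $n$ as specified.

If $G = \PSL(n,q)$, then $\mathbf{T}^F$ is irreducible on $\F_q^n$, since $x$ lies in no proper parabolic subgroup. Thus $w$ is an $n$-cycle, $|C_W(w)| = n$, and (i) holds.

In the orthogonal case, we view $w$ as a signed permutation of $n$ letters. A positive cycle of $w$ corresponds to a nonzero totally singular subspace stabilised by $\mathbf{T}^F$, and so all cycles of $w$ are negative. For each cycle, $w$ is centralised by the element that changes the signs of precisely the letters in that cycle. If there were two cycles, then we would obtain a four-group centralising $w$, and this would meet $W$ nontrivially, as $W$ has index $2$ in the group of all signed permutations. Therefore, $w$ is a single negative cycle, and (ii) holds.
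\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}\textup{(i)--(ii)}]
Part (ii) is immediate from Lemmas~\ref{lem:invol}, \ref{lem:parabolic}(i) and~\ref{lem:lieremote}. For (i), let $x$ and $y$ be vertices. By Lemmas~\ref{lem:invol} and~\ref{lem:parabolic}(iii), we may assume that both are remote, that $x$ is as in Lemma~\ref{lem:lieremote}, and that $y$ either lies in a proper parabolic subgroup or is also as in that lemma.

\case{a} $G = \PSL(n,q)$, with $n$ odd. Here we pass to a field automorphism, as in \cite[\S5.1]{freedman}. Identify the natural module $V$ with $\F_{q^n}$, so that $x$ is the image of an element of the Singer subgroup $S = \F_{q^n}^\times$. Let $\sigma$ be the map $v \mapsto v^q$. This permutes a normal basis in an $n$-cycle, and so it is a non-scalar element of $\SL(n,q)$. Moreover, $\sigma$ normalises $S$ and fixes the vector $1$.

Let $t$ be any transvection, with centre $\langle v \rangle$. As $S$ is transitive on nonzero vectors, some $S$-conjugate $\sigma'$ of $\sigma$ fixes $v$. Then $\sigma'$ normalises both $S$ and the abelian group of all transvections with centre $\langle v \rangle$. Passing to images in $G$, we obtain $x \sim \sigma' \sim t$. Thus every transvection has distance at most $2$ from $x$. The same is true for $y$, unless $y$ lies in a maximal parabolic subgroup $P$, in which case $y \sim t$ for a transvection $t \in O_p(P)$. Therefore, $d(x,y) \le 4$.

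\case{b} $G = \POm^-(2n,q)$, with $n \ge 5$ odd and $q \ne 3$. As $n$ is odd, the torus of order $q^n+1$ associated with $x$ lies in a subgroup $\mathrm{GU}(n,q)$ of the orthogonal group, and contains its centre, of order $q+1$. Let $z$ be the square of a generator for this centre. Then $z \in \Omega^-(2n,q)$, and $|z| > 2$ since $q \ne 3$. Hence the image of $z$ in $G$ is a vertex that commutes with $x$ and with the image $J \cong \mathrm{SU}(n,q)$ of $\mathrm{SU}(n,q)$. Each non-identity element of $J$ therefore has distance at most $2$ from $x$.

The order formulae give $|J| > q^{n^2-1}/2$ and $|G| < q^{2n^2-n}$. Thus $|J|^2 > |G|$, and any two subgroups of order $|J|$ meet nontrivially. This shows that $d(x,y) \le 4$ if $y$ is as in Lemma~\ref{lem:lieremote}. Otherwise, $q$ is odd by Lemma~\ref{lem:parabolic}(i), and so $q \ge 5$. The Borel subgroup $B$ associated with $y$ by Lemma~\ref{lem:parabolic}(ii) then satisfies
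\[ |B| \ge q^{n(n-1)}(q-1)^{n-2}(q^2-1)/4 > 2q^{n(n-1)+1}. \]
Hence $|J||B| > |G|$, so that $J \cap B \ne 1$, and again $d(x,y) \le 4$.
\end{proof}

\subsection{Linear groups of prime dimension}

Assume now that $H = \SL(n,q)$, where $n \ge 11$ is a prime but not a Fermat prime. Define $V$, $S$ and $\sigma$ as in Case (a) above, and let $\overline{\F}$ be the algebraic closure of $\F_q$. We will use the following modular form of a theorem of It\^o.

\begin{lem}
\label{lem:ito}
Let $K$ be a finite soluble completely reducible subgroup of $\GL(m,\overline{\F})$, and let $\ell$ be an odd prime such that either $\ell > m+1$, or $\ell = m+1$ is not a Fermat prime. Then $K$ has a normal Sylow $\ell$-subgroup.
\end{lem}

\begin{proof}
It\^o \cite{ito} proved the corresponding statement for finite soluble subgroups of $\GL(m,\mathbb{C})$. By the Fong--Swan Theorem \cite[Theorem 10.1]{navarro}, the Brauer character of $K$ on $\overline{\F}^m$ lifts to an ordinary character of degree $m$. The kernel of this lift is a $p$-group, and is therefore trivial, as $K$ is completely reducible.
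\end{proof}

For each sequence $\mathbf{d} = (d_1,\ldots,d_k)$ of positive integers with sum $n$, let $M_{\mathbf{d}}$ be the group of block triangular matrices in $\GL(n,q)$ whose $i$th diagonal block lies in a fixed Singer subgroup of $\GL(d_i,q)$, for each $i$. Let $\mathcal{M}$ consist of the groups $M_{\mathbf{d}}$, together with $\GL(1,q) \wr C_n$ and $S\langle \sigma \rangle$.

\begin{lem}
\label{lem:structure}
Let $K$ be a soluble subgroup of $\GL(n,q)$ generated by elements of order $n$. Then $K$ lies in a conjugate of a member of $\mathcal{M}$.
\end{lem}

\begin{proof}
Let $\overline{V} := V \otimes \overline{\F}$. We distinguish two cases.

\case{a} $K$ is reducible on $\overline{V}$. Each composition factor of $\overline{V}$ has dimension at most $n-1$. By Lemma~\ref{lem:ito}, the group induced by $K$ on this factor has a normal Sylow $n$-subgroup, and is therefore an $n$-group. Hence the factor has dimension $1$. It follows that $K'$ is a $p$-group, and so $K$ induces an abelian irreducible group on each composition factor of $V$. Every such group lies in a Singer subgroup, and thus $K$ lies in a conjugate of some $M_{\mathbf{d}}$.

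\case{b} $K$ is irreducible on $\overline{V}$. Let $R$ be minimal among the non-central normal subgroups of $K$. Then $R'$ is central, so that $R$ is nilpotent, and hence of prime power order.

Suppose that $R$ is non-abelian. As $n$ is prime, Clifford's Theorem shows that $R$ is irreducible on $\overline{V}$. Hence $R$ is an $n$-group of class $2$, with $n \ne p$, and $R/Z(R) \cong C_n \times C_n$ (see \cite[Theorem 2.31]{isaacs}). On this quotient, $K$ induces a soluble subgroup of $\GL(2,n)$ generated by elements of order dividing $n$. Since two distinct subgroups of order $n$ generate the insoluble group $\SL(2,n)$, the induced group has order at most $n$. It therefore stabilises a subgroup of $R/Z(R)$ of order $n$, whose preimage contradicts the minimality of $R$.

Thus $R$ is abelian and non-scalar. By Clifford's Theorem, $\overline{V}$ is the direct sum of $n$ one-dimensional weight spaces for $R$, which are permuted transitively by $K$. The induced permutation group is soluble and generated by $n$-cycles, and so it is cyclic of order $n$. The $\F_q$-algebra $E$ spanned by $R$ is a direct sum of fields, of total dimension $n$, and the irreducible group $K$ permutes its summands transitively. Hence $E \cong \F_q^n$ or $E \cong \F_{q^n}$. Accordingly, $K$ lies in a conjugate of $\GL(1,q) \wr C_n$ or of $S\langle \sigma \rangle$.
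\end{proof}

\begin{lem}
\label{lem:linprob}
Let $a$ and $b$ be conjugates of $\sigma$ in $\GL(n,q)$, and choose $g \in \GL(n,q)$ uniformly at random. Then $\langle a,b^g \rangle$ is soluble with probability at most $8q^{2n-n(n-1)/2}$.
\end{lem}

\begin{proof}
Let $\rho_d := q^{-d(d-1)/2} - q^{-d(d+1)/2}$, so that $\sum_{d \ge 1}\rho_d = 1$. We have
\[ |M_{\mathbf{d}}| = q^{(n^2-\sum_i d_i^2)/2}\prod_i (q^{d_i}-1) = q^{n(n+1)/2}\prod_i \rho_{d_i}. \]
Let $u_m$ be the sum of $\prod_i \rho_{d_i}$ over all sequences of positive integers with sum $m$. Then $u_0 = 1$ and $u_m = \sum_{d=1}^m \rho_d u_{m-d}$, and so $u_m \le 1$ by induction. Therefore,
\[ \sum_{M \in \mathcal{M}} |M| \le q^{n(n+1)/2} + 2nq^n \le 2q^{n(n+1)/2}. \]
Write $X := \GL(n,q)$. By Lemma~\ref{lem:structure}, the number of pairs of conjugates of $\sigma$ that generate soluble groups is at most $\sum_{M \in \mathcal{M}} |X:M|\,|M|^2 \le 2q^{n(n+1)/2}|X|$. As $\sigma$ is a cyclic matrix, $|C_X(\sigma)| < q^n$. The required probability is thus at most $2q^{n(n+1)/2+2n}/|X|$, and $|X| > q^{n^2}/4$.
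\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}\textup{(iii)}]
By part (i), it suffices to show that $\delta(G) \ge 4$. We will verify the three conditions of Lemma~\ref{lem:lower}, where $T$, $N$ and $\mathcal{X}$ are the images in $G$ of $S \cap H$, $N_H(S) = (S \cap H)\langle \sigma \rangle$ and $\{\sigma^s \mid s \in S\}$, respectively.

Let $\ell$ be a prime divisor of $|T| = (q^n-1)/((q-1)(n,q-1))$. If $\ell$ divides $q-1$, then $\ell = n$. In that case, however, $n^2$ does not divide $(q^n-1)/(q-1)$, and so $n \nmid |T|$. Thus $q$ has order $n$ modulo $\ell$. It follows that $\ell \ge 2n+1$, that $S$ contains a Sylow $\ell$-subgroup of $\GL(n,q)$, and that an element $a \in S$ of order $\ell$ is irreducible on $V$, with centraliser $S$. Any soluble subgroup $K$ of $H$ containing $a$ is irreducible on $V$, and hence completely reducible over $\overline{\F}$. By Lemma~\ref{lem:ito}, its cyclic Sylow $\ell$-subgroup is normal. Thus $K$ normalises $\langle a \rangle$, and so $K \le N_H(S)$. This gives condition (i).

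Each element of $N_H(S) \setminus S$ has the form $t\sigma^i$, where $t \in S$ has norm $1$ and $0 < i < n$. By Hilbert's Theorem 90, $t\sigma^i$ is conjugate under $S$ to $\sigma^i$. Hence condition (ii) holds.

Finally, $|\mathcal{X}| \le |S|/(q-1) < 2q^{n-1}$. By Lemma~\ref{lem:linprob}, the probability that the automorphism of $G$ induced by a random element of $\GL(n,q)$ fails to satisfy condition (iii) is at most
\[ 32\,q^{4n-2-n(n-1)/2} \le 32\,q^{-13} < 1, \]
since $n \ge 11$. Therefore, $\delta(G) \ge 4$.
\end{proof}

\end{document}
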